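\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Maximal projection constants of unconditional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
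\maketitle

\begin{abstract}
Let $U_n$ be the largest projection constant of an $n$-dimensional real or complex Banach space with a $1$-unconditional basis. We compute $U_n$ exactly in infinitely many dimensions. For all large $q$ and $n=q^2+q+1$, we show that $U_n$ is at most an explicit number $M_q$, with equality if and only if there is a projective plane of order $q$. For example, over the reals $U_n=q+2^{-q}\binom{q}{q/2}$ whenever $q$ is a large power of two. The real maximizers continue the series that starts with the spaces of maximal projection constant in dimensions $3$ and $7$. In every dimension we obtain $U_n\le \sqrt n-\frac12+O(n^{-1/4})$, and the constant $\frac12$ is sharp.
\end{abstract}

\section{Introduction}

\paragraph{Overview}
Let $E$ be a finite-dimensional Banach space over $\K\in\{\R,\C\}$. Its \emph{projection constant} $\Pi(E)$ is the supremum, over all Banach spaces containing $E$ isometrically, of the least norm of a projection onto $E$. Write $\Pi_n$ for the maximum of $\Pi(E)$ in dimension $n$. Kadec and Snobar proved $\Pi_n\le\sqrt n$, cf.\ \cite{KS71}, and K\"onig showed that this is asymptotically sharp, cf.\ \cite{Kon85}.

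Exact values are much harder to obtain. Over the reals, $\Pi_2=\frac43$ is due to Chalmers and Lewicki, cf.\ \cite{CL10}. Basso expressed $\Pi_n$ through eigenvalues of two-graphs and gave a second proof, cf.\ \cite{Bas19}, and Kumar, Mohar, Mojallal and Pragada showed that weighted graphs of bounded order suffice for each $n$, cf.\ \cite{KMMP26}. Der\k{e}gowska and Lewandowska \cite{DL23} proved an upper bound first stated in \cite{KT94}. It is attained precisely when $\K^n$ contains the largest number of equiangular lines allowed by Gerzon's bound, cf.\ \cite{Kob25}. For $\K=\C$ the existence of these lines is Zauner's conjecture, a proof of which has recently been announced; see the account in \cite{Var26}. For $\K=\R$ one gets
\[\Pi_3=\tfrac{1+\sqrt5}{2},\qquad \Pi_7=\tfrac52,\qquad \Pi_{23}=\tfrac{14}{3}.\]
No further real value is known, and the required lines are not expected to exist in other dimensions, cf.\ \cite{DL26}.

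In dimensions $2$, $3$ and $7$, the real maximum is attained by a space with a \emph{$1$-unconditional basis}, that is, by a norm on $\K^n$ that depends only on the moduli of the coordinates. These spaces are the finite-dimensional Banach lattices. We put
\[U_n:=\sup\{\Pi(E): \dim E=n,\ E \text{ has a $1$-unconditional basis}\}.\]
If the norm is also invariant under permutations, then $\Pi(E)\le c\sqrt n$ with $c<1$, by a theorem of K\"onig, Sch\"utt and Tomczak-Jaegermann, cf.\ \cite{KST99}; for lower bounds see \cite{CL03}. For $U_n$ we know of no earlier upper bound beyond those for $\Pi_n$.

In this article we determine $U_n$ for infinitely many $n$, over both fields. The answer is governed by finite geometry. We do not obtain a new value of $\Pi_n$ itself.

\paragraph{Projective planes}
Throughout, $\eps_1,\eps_2,\dots$ are independent and uniformly distributed on $\{t\in\K:|t|=1\}$, and $\gamma_m:=\E|\eps_1+\dots+\eps_m|$. For an integer $q\ge1$ we set
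\[p_q:=\frac{\gamma_{q+1}}{q+1},\qquad\text{so that}\qquad p_q=2^{-q}\binom{q}{\lfloor q/2\rfloor}\quad\text{if }\K=\R.\]
A \emph{projective plane of order $q$} is a family of $(q+1)$-element subsets, called lines, of a set of $q^2+q+1$ points such that any two points lie on exactly one line. There are then as many lines as points, each point lies on $q+1$ lines, and any two lines meet in exactly one point. We admit the triangle as a plane of order $1$. A plane exists whenever $q$ is a prime power.

\begin{definition}
If $\K=\C$ or $q$ is even, we speak of the \emph{flat case} and set $M_q:=q+p_q$. If $\K=\R$ and $q$ is odd, we let $M_q$ be the larger eigenvalue of
\[\begin{pmatrix}2p_q&\sqrt q\\ \sqrt q& q-1+p_q-p_q/q\end{pmatrix}.\]
\end{definition}

\paragraph{Main result}
\begin{theorem}\label{thm:main}
There is $q_0$ such that for every integer $q\ge q_0$ and $n=q^2+q+1$,
\[U_n\le M_q,\]
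with equality if and only if there exists a projective plane of order $q$. In particular, $U_n=M_q$ for all prime powers $q\ge q_0$.
\end{theorem}

In the flat case a maximizer is given by the norm $\max_\ell\sum_{j\in\ell}|t_j|$, where $\ell$ runs over the lines. In the remaining case, one point of each line receives a slightly larger weight. The construction works for every plane, see Proposition \ref{prop:lower}. Over the reals, $M_1=\frac{1+\sqrt5}{2}=\Pi_3$ and $M_2=\frac52=\Pi_7$. Hence $U_n=M_q$ for $q=1,2$ as well, and the icosahedron and the $28$ equiangular lines in $\R^7$ are the first members of our family. By the Bruck--Ryser theorem, cf.\ \cite{BR49}, the inequality in Theorem \ref{thm:main} is strict for infinitely many $q$.

\paragraph{Arbitrary dimensions}
Let $g_\R:=\sqrt{2/\pi}$ and $g_\C:=\sqrt\pi/2$.

\begin{theorem}\label{thm:all}
As $n\to\infty$,
\[U_n\le\sqrt n-\tfrac12+(g_\K+o(1))\,n^{-1/4}.\]
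Equality holds along the dimensions $n=q^2+q+1$ with $q$ a prime power.
\end{theorem}

By contrast, $\Pi_n=\sqrt n-o(1)$ along a subsequence. For $\K=\C$ see \cite{Kon85}. For $\K=\R$ this follows from the $n/2+1$ mutually unbiased bases that exist when $n$ is a power of four, cf.\ \cite{CCKS97}. In these dimensions, once $n$ is large, no maximizer of $\Pi(\cdot)$ has a $1$-unconditional basis.

\paragraph{Method}
Section \ref{sec:formula} reduces the problem to an inequality for measures on a sphere. It uses Lewis's change of density, as in \cite{KT94}. Our lower bound is modelled on the equiangular tight frames built from Steiner systems, cf.\ \cite{GS70,FMT12}. From Bukh and Cox \cite{BC20} and from \cite{DL23} we take the idea of estimating the variance of the absolute inner products by a rank argument. Their rank is of order $n^2$. We show that nearly extremal vectors are close to indicator functions of sets, which lets us use a kernel with only $n$ positive eigenvalues and a weighted form of Fisher's inequality. A combinatorial relative of Theorem \ref{thm:main}, not used here, is F\"uredi's theorem that projective planes maximize the fractional matching number of intersecting uniform hypergraphs, cf.\ \cite{Fur81}.

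The tools are collected in Section \ref{sec:tools}. Section \ref{sec:upper} proves Theorem \ref{thm:all} and the flat case of Theorem \ref{thm:main}, and Section \ref{sec:odd} treats the remaining case.

\section{A variational bound for $U_n$}\label{sec:formula}

\paragraph{Invariant projections}
Products of vectors are taken coordinatewise, $\|\cdot\|$ is the Euclidean norm, $\one$ is the all-ones vector and $\one_T$ is the indicator of $T$. We write
\[\kappa(z):=\E\Big|\sum_j\eps_jz_j\Big|.\]
This is a norm with $\|z\|_\infty\le\kappa(z)\le\|z\|$. By Jensen's inequality, $\gamma_m$ is non-decreasing and $\gamma_m/m$ is non-increasing. We use two standard facts, cf.\ \cite[III.B]{Woj91}. First, $\Pi$ is continuous for the Banach--Mazur distance. Second, if $E\subset C(\Omega)$ with $\Omega$ compact, then $\Pi(E)$ is the infimum of the norms of projections of $C(\Omega)$ onto $E$.

\begin{lemma}\label{lem:inv}
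Let $(y_i)_{i\in\mathcal I}$ be finitely many non-zero vectors in $\R^n_+$ whose supports cover $\{1,\dots,n\}$. Let $E$ be $\K^n$ with the norm $t\mapsto\max_i\sum_jy_{ij}|t_j|$. Then
\[\Pi(E)=\inf\Big\{\max_{i'}\sum_i\kappa(\pi_iy_{i'}) : \pi_i\in\K^n,\ \sum_i\pi_iy_i=\one\Big\}.\]
\end{lemma}
\begin{proof}
Let $G$ be the group of vectors in $\K^n$ with unimodular coordinates. The functions $f_j(i,\eps):=y_{ij}\eps_j$ span an isometric, $G$-invariant copy of $E$ in $C(\mathcal I\times G)$. Averaging over $G$ does not increase the norm of a projection, so it suffices to consider projections that commute with $G$. For a character $\zeta$ of $G$, such a projection sends $\one_{\{i\}}\otimes\zeta$ to a multiple of $f_j$ if $\zeta(\eps)=\eps_j$, and to zero if $\zeta$ is not a coordinate function. Hence it has the form
\[f\mapsto\sum_{i,j}\pi_{ij}\,\E[f(i,\eps)\overline{\eps_j}]\,f_j.\]
This map is a projection onto $E$ exactly when $\sum_i\pi_iy_i=\one$, and its norm is $\max_{i'}\sum_i\kappa(\pi_iy_{i'})$.
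\end{proof}

Define
\[\Lambda_n:=\max_\nu\frac{\iint\kappa(xy)\,d\nu(x)\,d\nu(y)}{\iint\|xy\|^2\,d\nu(x)\,d\nu(y)},\]
where $\nu$ runs over the Borel probability measures on $\{x\in\R^n_+:\|x\|=1\}$. The denominator is at least $1/n$, so the maximum exists by compactness.

\begin{proposition}\label{prop:ratio}
We have $U_n\le\Lambda_n$.
\end{proposition}
\begin{proof}
By approximation, we may assume that $E$ is as in Lemma \ref{lem:inv}. Restrict $\pi$ to the compact convex set of non-negative solutions of $\sum_i\pi_iy_i=\one$ with $\pi_{ij}=0$ whenever $y_{ij}=0$. By the minimax theorem and continuity, it suffices to find, for each positive probability vector $w$, such a $\pi$ with $\sum_{i,i'}w_{i'}\kappa(\pi_iy_{i'})\le\Lambda_n$.

Put $\varsigma_j^2:=\sum_iw_iy_{ij}^2$, $\pi_{ij}:=w_iy_{ij}/\varsigma_j^2$ and $u_{ij}:=y_{ij}/\varsigma_j$, so that $\sum_iw_iu_{ij}^2=1$. Write $u_i=r_ix_i$ with $\|x_i\|=1$. The sum in question equals
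\[\sum_{i,i'}w_iw_{i'}r_ir_{i'}\kappa(x_ix_{i'})\le\Lambda_n\sum_{i,i'}w_iw_{i'}r_ir_{i'}\|x_ix_{i'}\|^2\le\Lambda_n\sum_{i,i'}w_iw_{i'}\|u_ix_{i'}\|^2=\Lambda_n.\]
In the second step we used $2r_ir_{i'}\le r_i^2+r_{i'}^2$.
\end{proof}

\paragraph{The space attached to a plane}
Let $k:=q+1$, $p:=p_q$ and $S:=\eps_1+\dots+\eps_k$. In the flat case put $\xi^*:=0\in\R^k$. Otherwise put
\[\xi^*:=(p,-p/q,\dots,-p/q),\]
and note that $\mathbb P(S=0)=p$. The vector $g^*:=p\one+\xi^*$ satisfies $g^*_j=\E[\eps_j\overline\zeta]$, where $\zeta=S/|S|$ in the flat case and $\zeta=\sgn(S+\eps_1/2)$ otherwise. Consequently,
\begin{equation}\label{eq:chow}
\Big|\sum_jg_j^*z_j\Big|\le\kappa(z)\qquad\text{for all }z\in\K^k.
\end{equation}
The non-negative matrix $\one\one^t-\mathrm{Id}+\diag(g^*)$ has largest eigenvalue $M_q\ge q+p$. Let $x^*=(a,b,\dots,b)$ be its positive eigenvector with $\|x^*\|^2=k$, and let $L_*:=a+qb$. Thus
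\begin{equation}\label{eq:eigen}
L_*-x_j^*+g_j^*x_j^*=M_qx_j^*\qquad(1\le j\le k).
\end{equation}
In the flat case $a=b=1$.

\begin{proposition}\label{prop:lower}
If there is a projective plane of order $q$, then $U_{q^2+q+1}\ge M_q$.
\end{proposition}
\begin{proof}
Let $n=q^2+q+1$. By Hall's theorem we can mark one point on each line so that each point is marked exactly once. Let $y_\ell$ equal $a$ at the marked point of $\ell$, equal $b$ at its other points, and vanish elsewhere. Then $\sum_\ell y_{\ell j}=L_*$ for all $j$. Let $g_\ell$ be the corresponding arrangement of $g^*$ on $\ell$.

Take $\pi$ as in Lemma \ref{lem:inv}. If $\ell\ne\ell'$ meet in $j$, then $\kappa(\pi_\ell y_{\ell'})\ge\re\pi_{\ell j}y_{\ell'j}$. For $\ell=\ell'$ we use \eqref{eq:chow}. Together with \eqref{eq:eigen}, this gives
\[\sum_{\ell,\ell'}\kappa(\pi_\ell y_{\ell'})\ge\re\sum_\ell\sum_{j\in\ell}\pi_{\ell j}\big(L_*-y_{\ell j}+g_{\ell j}y_{\ell j}\big)=M_q\re\sum_{\ell,j}\pi_{\ell j}y_{\ell j}=nM_q.\]
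As there are $n$ lines, Lemma \ref{lem:inv} yields $\Pi(E)\ge M_q$.
\end{proof}

\section{Three inequalities}\label{sec:tools}

The letters $c,C$ denote positive absolute constants that may change from line to line. For $t\ge0$ and $z\in\R^n_+$ we set
\[\varphi(t):=\min\{t^2,(t-1)^2\},\qquad \sigma(z):=\frac12\,\E\Big(\Big|\sum_j\eps_jz_j\Big|-1\Big)^2=\frac{1+\|z\|^2}{2}-\kappa(z).\]

\paragraph{Sums of nearly constant modulus}
The first lemma is a variant of the theorem of Friedgut, Kalai and Naor, cf.\ \cite{FKN02}.

\begin{lemma}\label{lem:fkn}
There is $c_0\in(0,\frac12]$ such that $\sigma(z)\ge2c_0\sum_j\varphi(z_j)$ for all $z\in\R^n_+$, and $\sigma(z)\ge c_0\|z\|^2$ if two coordinates of $z$ exceed $\frac14$.
\end{lemma}
\begin{proof}
Put $u:=\|z\|^2$, $v:=\sum_{j\ne l}z_j^2z_l^2$, $Z:=\sum\eps_jz_j$ and $F:=|Z|^2-1$. Then $\E F^2\ge(u-1)^2+v$. Bonami's inequality states that $\|f\|_4\le3\|f\|_2$ for polynomials of degree at most two in independent signs, cf.\ \cite[Chapter 9]{OD14}. If $\K=\C$, we apply it after multiplying the $\eps_j$ by independent signs and conditioning on the $\eps_j$. In both cases $\|F\|_4\le3((u-1)^2+2v)^{1/2}\le5\|F\|_2$, so H\"older's inequality gives $\|F\|_1\ge\|F\|_2/25$. Since $F=(|Z|-1)(|Z|+1)$, we also have $\|F\|_1\le\sqrt{2\sigma(z)}\,(1+\sqrt u)$. Hence
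\[\sigma(z)\ge c\,\frac{(u-1)^2+v}{1+u}.\]
If two coordinates exceed $\frac14$, then $v\ge\frac1{128}$, and the second claim follows.

For the first claim, comparison with the nearest standard basis vector gives
\[\sum_j\varphi(z_j)\le(\sqrt u-1)^2+2(\sqrt u-\|z\|_\infty).\]
The first term is at most $2\sigma(z)$, because $\kappa(z)\le\sqrt u$. If $u\le\frac14$, then $\sigma(z)\ge\frac18$ and we are done. Otherwise $v\ge u(u-\|z\|_\infty^2)$ shows that $\sqrt u-\|z\|_\infty\le vu^{-3/2}\le C\sigma(z)$.
\end{proof}

\paragraph{Products close to $0$ or $1$}
\begin{lemma}\label{lem:flat}
There is $c_1\in(0,\frac12]$ such that, for all $t,t'\ge0$ and all compactly supported probability measures $\mu$ on $\R_+$,
\[\varphi(tt')\ge c_1t'^2\varphi(t)-t^2\varphi(t'),\qquad \iint\varphi(tt')\,d\mu\,d\mu\ge c_1\int t^2\,d\mu\int\varphi\,d\mu.\]
\end{lemma}
\begin{proof}
For $t>0$ let $\lambda(t):=\min\{1,|\log t|\}$. Then $\varphi(t)$ and $t^2\lambda(t)^2$ are comparable up to absolute constants. The triangle inequality gives
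\[\lambda(t)\le\lambda(tt')+\lambda(t'),\qquad\lambda(t)\le\lambda(t^2)\le\lambda(tt')+\lambda(tt'')+\lambda(t't'').\]
Square the first inequality and multiply by $(tt')^2$. Square the second, multiply by $(tt't'')^2$ and integrate in all three variables.
\end{proof}

\paragraph{A weighted Fisher inequality}
From now on, the real number $k>1$ is defined by
\[n=k^2-k+1.\]
Let $Q(m):=(m-1)(m+k-1)$. For subsets $T,T'$ of $\{1,\dots,n\}$ with at least two elements we put
\[R(T,T'):=\frac{Q(k)\,(i-1)(2i-1)}{Q(|T|)\,Q(|T'|)}\ge0,\qquad i:=|T\cap T'|.\]
Thus $R=0$ if $i=1$, and $R(T,T)=1$ if $|T|=k$.

\begin{lemma}\label{lem:fisher}
For all weights $\vartheta_T\ge0$ on such subsets,
\[\sum_{T,T'}\vartheta_T\vartheta_{T'}R(T,T')\ge\frac1n\Big(\sum_T\vartheta_T\Big)^2.\]
If equality holds and $\vartheta\neq0$, then any two points lie in a common set of positive weight.
\end{lemma}
\begin{proof}
Put $w_T:=\vartheta_T/Q(|T|)$ and
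\[F_1:=\sum_Tw_T(|T|-1),\qquad F_2:=\sum_Tw_T|T|(|T|-1).\]
The matrix with entries $\sqrt{w_Tw_{T'}}\,(i-1)$ is a positive semidefinite matrix of rank at most $n$ minus a positive semidefinite matrix. So it has at most $n$ positive eigenvalues. Its trace is $F_1\ge0$, and therefore $\sum w_Tw_{T'}(i-1)^2\ge F_1^2/n$. Moreover,
\begin{equation}\label{eq:pairs}
\sum_{T,T'}w_Tw_{T'}\,i(i-1)=\sum_{j\ne l}\Big(\sum_{T\ni j,l}w_T\Big)^2\ge\frac{F_2^2}{n(n-1)}.
\end{equation}
Now add the two estimates. Since $(k-1)^2+n-1=Q(k)$, the Cauchy--Schwarz inequality gives
\[\Big(\sum_T\vartheta_T\Big)^2=\big((k-1)F_1+F_2\big)^2\le nQ(k)\Big(\frac{F_1^2}{n}+\frac{F_2^2}{n(n-1)}\Big).\]
This proves the inequality. In the case of equality, all inner sums in \eqref{eq:pairs} coincide, so they are positive.
\end{proof}

\section{The upper bound}\label{sec:upper}

We fix the constants
\[\tau:=c_0/128,\qquad c_2:=c_0c_1,\qquad\eta:=c_2/16,\]
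and assume from now on that $k$ is sufficiently large. All terms $o(1)$ tend to zero as $k\to\infty$, uniformly in everything else.

\paragraph{An energy}
It is convenient to rescale to $\Sigma:=\{x\in\R^n_+:\|x\|^2=k\}$. For a probability measure $\nu$ on $\Sigma$ we set
\[A_j:=\int x_j^2\,d\nu,\qquad\Phi_j:=\int\varphi(x_j)\,d\nu,\qquad V:=\sum_j\Big(A_j-\frac kn\Big)^2,\]
and
\[\cE(\nu):=\iint\sigma(xy)\,d\nu\,d\nu+\frac V4.\]
Let $s(M):=\frac{k+1}2-k(M-k+1)$. As $\iint\|xy\|^2=k^2/n+V$, we have for $M\ge\frac34k$
\begin{equation}\label{eq:energy}
\frac Mk\iint\|xy\|^2-\iint\kappa(xy)=\iint\sigma(xy)+\Big(\frac Mk-\frac12\Big)V-\frac{s(M)}n\ge\cE(\nu)-\frac{s(M)}n.
\end{equation}
Hence, if $\cE\ge s(M)/n$ for all measures, then $\Lambda_n\le M$. If in addition $\Lambda_n=M$, then $\cE(\nu)=s(M)/n$ for some $\nu$. We abbreviate
\[\gamma:=\gamma_{\lceil k\rceil},\qquad s_0:=s(k-1+\gamma/k)=\frac{k+1}2-\gamma,\]
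so that $k/2-C\sqrt k\le s_0\le k/2$.

\paragraph{Pairs of vectors}
For $x\in\Sigma$ let
\[T_x:=\{j:x_j>\tfrac12\},\qquad D(x):=\sum_j\varphi(x_j)=\|x-\one_{T_x}\|^2.\]
Expanding $\|x\|^2$ gives
\begin{equation}\label{eq:sum}
2\sum_{j\in T_x}(x_j-1)=k-|T_x|-D(x).
\end{equation}
If $D(x)\le1/\eta$, then $\big||T_x|-k\big|\le3\sqrt{kD(x)}$ by the triangle inequality. For a pair $x,y\in\Sigma$ we write
\begin{gather*}
m:=|T_x|,\quad m':=|T_y|,\quad I:=T_x\cap T_y,\quad i:=|I|,\quad\Delta:=D(x)+D(y),\\
\sigma:=\sigma(xy),\qquad\psi:=\sum_j\varphi(x_jy_j),\qquad\chi:=\sum_j\big(\varphi(x_j)y_j^2+x_j^2\varphi(y_j)\big),
\end{gather*}
and $R:=R(T_x,T_y)$. We put $R:=0$ if $\min\{m,m'\}<2$.

\begin{lemma}\label{lem:pair}
Suppose that $D(x),D(y)\le1/\eta$.
\begin{enumerate}
\item If $i\le\tau k$, then $kR\le\sigma/2+8\chi/k$. If moreover $i\ge1$, then $kR\le\sigma/2$.
\item If $i>\tau k$, then $\tau^2/2\le R\le2$ and $\psi\le C\Delta$. With $r:=\frac12(m+m')-i$ we have
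\[\sigma\ge s_0R+\frac{\tau r}{16}-C\sqrt\Delta.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $z:=xy$.

1. We have $Q(m),Q(m')\ge k^2$ and $Q(k)\le2k^2$. If $i=1$, then $R=0$. If $i\ge2$, then $kR\le4i^2/k\le4\tau i$, whereas $\sigma\ge c_0i/16$ by Lemma \ref{lem:fkn}. If $i=0$, then $kR\le2/k$ and $\|z\|^2\le\chi$. In this case either $\chi\ge\frac14$, or $\|z\|\le\frac12$ and so $\sigma\ge\frac18$.

2. From
\begin{equation}\label{eq:split}
z-\one_I=(x-\one_{T_x})y+\one_{T_x}(y-\one_{T_y})
\end{equation}
and $\|y\|_\infty\le C$ we get $\psi\le\|z-\one_I\|^2\le C\Delta$. Let $\bar m:=\frac12(m+m')$ and $\mu:=\bar m-k$. Then $|\mu|\le3\sqrt{k\Delta}$ and $i=k+\mu-r$. The monotonicity properties of $\gamma_m$ yield
\[\kappa(z)\le\gamma_i+C\sqrt\Delta\le\gamma+C\sqrt\Delta.\]
By \eqref{eq:sum}, and the Cauchy--Schwarz inequality on $T_x\setminus I$ and $T_y\setminus I$,
\[\|z\|^2\ge i+2\sum_{j\in I}(x_j-1)+2\sum_{j\in I}(y_j-1)-\Delta\ge i-2\mu-2\Delta-2\sqrt{2r\Delta}.\]
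As $\Delta\le C$, it follows that
\begin{equation}\label{eq:siglow}
\sigma\ge s_0-\frac{\mu+r}2-C\sqrt{r\Delta}-C\sqrt\Delta.
\end{equation}

Next, let $R_0$ be the expression for $R$ with $i$ replaced by $\bar m$. At $t=k$, the logarithmic derivatives of $(t-1)(2t-1)$ and $Q(t)$ are $\frac2k+O(k^{-2})$ and $\frac3{2k}+O(k^{-2})$. Taylor's formula therefore gives
\[R_0=1-\frac\mu k+O\Big(\frac{\sqrt\Delta}{k}\Big),\qquad s_0R_0\le s_0-\frac\mu2+C\sqrt\Delta.\]
In particular $\tau^2/2\le R\le2$. Furthermore,
\[s_0R\le s_0R_0\Big(\frac i{\bar m}\Big)^2=s_0R_0-\frac{s_0R_0}{\bar m}\Big(1+\frac i{\bar m}\Big)r\le s_0-\frac\mu2-\Big(\frac12+\frac\tau8\Big)r+C\sqrt\Delta.\]
Subtract this from \eqref{eq:siglow} and use $C\sqrt{r\Delta}\le\tau r/16+C'\Delta$.
\end{proof}

We call
\[\cC:=\{x\in\Sigma:D(x)\le k^{-3/2}\}\]
the \emph{core}. For $x\in\cC$ we have $\big||T_x|-k\big|\le3k^{-1/4}$. So all these sets have the same size, which is $k$ if $k$ is an integer. For $x,y\in\cC$, formula \eqref{eq:split} shows that
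\begin{equation}\label{eq:core}
\|xy-\one_I\|_1\le3k^{-1/4},\qquad\psi=\|xy-\one_I\|^2\le C\Delta.
\end{equation}
Let $\theta(x):=\max\{0,1-\eta D(x)\}$. A Borel function $\Theta\colon\Sigma\to\R_+$ is \emph{admissible} if $\Theta^2\le s_0+1/k$ on $\cC$ and $\Theta\le\sqrt{s_0}\,\theta$ off $\cC$. For such a function, Lemma \ref{lem:fisher} with $\vartheta_T=\int_{\{T_x=T\}}\Theta\,d\nu$ gives
\begin{equation}\label{eq:fisher}
\iint\Theta(x)\Theta(y)R\,d\nu\,d\nu\ge\frac1n\Big(\int\Theta\,d\nu\Big)^2.
\end{equation}

\begin{lemma}\label{lem:cert}
Let $\Theta$ be admissible. Unless $x,y\in\cC$ and $T_x=T_y$, we have
\begin{equation}\label{eq:cert}
\sigma\ge\Theta(x)\Theta(y)R+c_0\psi-8\chi/k.
\end{equation}
If $x,y\in\cC$, $T_x\ne T_y$ and $i\neq1$, then even $\sigma>\Theta(x)\Theta(y)R+\psi$. If $x,y\in\cC$, $i=1$ and $\K=\R$, then $\sigma=\psi/2$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:fkn}, $\sigma\ge2c_0\psi$. This proves \eqref{eq:cert} if $\Theta(x)\Theta(y)=0$, so we may assume $D(x),D(y)\le1/\eta$. If $i\le\tau k$, then \eqref{eq:cert} follows from Lemma \ref{lem:pair}, as $\Theta^2\le k$. If $i>\tau k$ and $x,y$ are not both in $\cC$, then $\Delta>k^{-3/2}$ and $\Theta(x)\Theta(y)\le(s_0+1/k)(1-\eta\Delta/2)$. Hence
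\[\sigma-\Theta(x)\Theta(y)R-c_0\psi\ge ck\Delta-C\sqrt\Delta-C/k>0.\]

Now let $x,y\in\cC$ and $T_x\ne T_y$, so that $\psi=o(1)$. It suffices to show $\sigma-\Theta(x)\Theta(y)R\ge c$ for $i\ne1$. For $i=0$ we have $\sigma=\frac12-o(1)$ and $kR=o(1)$. For $2\le i\le\tau k$ the difference is at least $\sigma/2\ge c$. For $i>\tau k$ we apply Lemma \ref{lem:pair} with $r\ge1$.

Finally, let $\K=\R$, $I=\{j\}$ and $z=xy$. By \eqref{eq:core}, $|\sum_l\eps_lz_l|=z_j+\eps_j\sum_{l\ne j}\eps_lz_l$. Thus $\sigma=\psi/2$.
\end{proof}

\paragraph{Proofs of the main results}
\begin{proposition}\label{prop:robust}
For every probability measure $\nu$ on $\Sigma$,
\[\cE(\nu)\ge\frac{s_0-\omega}n+\frac{c_2}{8k}\int D\,d\nu+\frac V8.\]
Here $\omega=C/k$ in general, $\omega=C/k^2$ if $k$ is an integer, and $\omega=0$ if $k=q+1$ is an integer and we are in the flat case.
\end{proposition}
\begin{proof}
Take $\Theta:=\sqrt{s_0-\omega}\,\theta$. We claim that \eqref{eq:cert} also holds when $x,y\in\cC$ and $T_x=T_y=T$. For such a pair,
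\[s_0R-\Theta(x)\Theta(y)R-c_0\psi\ge c(k\Delta+\omega),\]
with $c$ independent of $\omega$. So we need $s_0R-\sigma\le c(k\Delta+\omega)$. By Lemma \ref{lem:pair}, $s_0R-\sigma\le C\sqrt\Delta$, and this settles the general case.

Let $k$ be an integer, so that $R=1$. Write $xy=\one_T+\delta$, $S:=\sum_{j\in T}\eps_j$ and $Y:=\sum_j\eps_j\delta_j$. By \eqref{eq:sum}, we have $-\Delta\le\sum_{j\in T}\delta_j\le0$. Therefore
\[s_0-\sigma\le\Delta+\E|S+Y|-\gamma.\]
If $\K=\R$, then $|Y|<1$ by \eqref{eq:core}, and so
\[\E|S+Y|=\gamma+\frac\gamma k\sum_{j\in T}\delta_j+\E[\,|Y|;S=0\,].\]
The last term vanishes if $k$ is odd. If $k$ is even, then $\mathbb P(S=0)\le k^{-1/2}$ and $\E[Y^2\mid S=0]\le2\|\delta\|^2$, so it is at most $C\sqrt{\Delta/k}$. If $\K=\C$, the inequality $2|S||S+Y|\le|S|^2+|S+Y|^2$ gives
\[\E|S+Y|\le\gamma+\frac\gamma k\sum_{j\in T}\delta_j+\frac12\|Y\|_6^2\,\|1/S\|_{3/2}\le\gamma+C\Delta.\]
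Here we used Khintchine's inequality and the fact that the density of $S$ is bounded uniformly in $k\ge5$. Indeed, the Fourier transform of $\eps_1$ is a Bessel function of order $O(|t|^{-1/2})$, whose fifth power is integrable on the plane. The claim follows in all three cases.

We now integrate \eqref{eq:cert}. By \eqref{eq:fisher},
\[\iint\Theta(x)\Theta(y)R\ge\frac{s_0-\omega}n\Big(1-2\eta\int D\Big)\ge\frac{s_0-\omega}n-\frac{2\eta}k\int D.\]
We have $\iint\chi=2\sum_jA_j\Phi_j$, so Lemma \ref{lem:flat} gives $\iint(c_0\psi-8\chi/k)\ge\frac{c_2}2\sum_jA_j\Phi_j$. Finally,
\[A_j\Phi_j+\Big(A_j-\frac kn\Big)^2\ge\frac k{2n}\Phi_j\ge\frac{\Phi_j}{2k}.\]
This is clear if $A_j\ge k/(2n)$, and it follows from $\Phi_j\le A_j$ otherwise. Since $\sum_j\Phi_j=\int D$, $c_2\le\frac14$ and $2\eta=c_2/8$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Propositions \ref{prop:ratio} and \ref{prop:robust} and \eqref{eq:energy} yield $U_n\le k-1+\gamma/k+Ck^{-2}$. We have $k=\sqrt n+\frac12+O(n^{-1/2})$, and $\gamma/\sqrt k\to g_\K$ by the central limit theorem. The matching lower bound is Proposition \ref{prop:lower}, as $M_q\ge q+p_q$.
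\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in the flat case]
Here $s(M_q)=s_0$. So Proposition \ref{prop:robust} gives $U_n\le\Lambda_n\le M_q$, and Proposition \ref{prop:lower} gives equality if a plane exists.

Conversely, suppose that $U_n=M_q$, and pick $\nu$ with $\cE(\nu)=s_0/n$. Then $\nu$ is concentrated on $\cC$, equality holds in \eqref{eq:cert} almost everywhere, and equality holds in \eqref{eq:fisher}. Consider the sets $T$ with $\nu\{x:T_x=T\}>0$. They have $k$ elements, and by Lemma \ref{lem:cert} any two of them meet in exactly one point. By Lemma \ref{lem:fisher}, any two points lie in one of them. Thus they are the lines of a projective plane of order $q$.
\end{proof}

\section{Real spaces and planes of odd order}\label{sec:odd}

Now let $\K=\R$ and let $k=q+1$ be even. The sum $S$ can vanish, so $\kappa$ has a corner at $\one_T$, and indicator functions are no longer optimal. We keep the notation $p,\xi^*,x^*,a,b,L_*$ of Section \ref{sec:formula} and write $M:=M_q$ and $s:=s(M)\le s_0$.

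\paragraph{Distance from the extremal vector}
Let $N:=M+1-p$. Equation \eqref{eq:eigen} says that $x_j^*=L_*/(N-\xi_j^*)$. Hence
\begin{equation}\label{eq:secular}
\sum_j\frac1{N-\xi_j^*}=1,\qquad k\le N\le k+p.
\end{equation}
As $p\le k^{-1/2}$ and $a^2+qb^2=k$, we obtain
\[|a-1|\le Ck^{-3/2},\qquad|b-1|\le Ck^{-5/2},\qquad0\le k^2-L_*^2\le Ck^{-2},\qquad s\ge k/3.\]
For $x\in\cC$ we define
\[L(x):=\sum_{j\in T_x}x_j=k-\frac{D(x)}2,\qquad J(x):=\sum_{j\notin T_x}x_j^2,\qquad H(x):=\sum_{j\in T_x}(x_j-a)^2(x_j-b)^2.\]
Then $J\le D$ and $H\le C(D+k^{-3})^2$.

There are $\alpha=O(k^{-3/2})$ and $\beta=O(k^{-3})$ such that
\[(t-1)^2=\alpha(t-1)+\beta t^2+(1-\beta)(t-a)(t-b)\]
for all $t$, as one sees by comparing the values at $0$ and $1$. Thus, for $x\in\cC$,
\begin{equation}\label{eq:rho}
\varphi(x_j)=\alpha(x_j-1)\one_{T_x}(j)+\beta x_j^2+\rho_j(x),
\end{equation}
where $\rho_j(x):=(1-\beta)(x_j-a)(x_j-b)$ for $j\in T_x$, and $\rho_j(x):=(1-\beta)x_j^2$ otherwise. Summing over $j$ gives $(2+\alpha)(k-L)=\beta k+\sum_j\rho_j$. For the vector $x^*$, padded with zeros, all $\rho_j$ vanish. Subtracting the two identities, we get
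\begin{equation}\label{eq:L}
(L-L_*)^2\le C(kH+J^2).
\end{equation}
Finally, we set $h:=k^{9/4}H+\frac k2J$ and $\Theta_*:=(s-k^2+L_*^2)^{1/2}$, and define
\[\Theta:=\big(s-k^2+L^2+h\big)^{1/2}\quad\text{on }\cC,\qquad\Theta:=\Theta_*\theta\quad\text{off }\cC.\]
On $\cC$ we have $k^2-L^2=kD-D^2/4$ and $h\le\frac34kD+Ck^{-3}=o(1)$. So $\Theta$ is admissible, and it is positive on $\cC$.

\paragraph{Two vectors on the same line}
\begin{lemma}\label{lem:line}
If $x,y\in\cC$ and $T_x=T_y$, then $\sigma\ge\Theta(x)\Theta(y)+\psi/2$.
\end{lemma}
\begin{proof}
We may assume $T_x=\{1,\dots,k\}$. Let $\bar x,\bar y\in\R^k$ be the restrictions of $x,y$. Put $z:=\bar x\bar y$, $S:=\eps_1+\dots+\eps_k$ and $g:=\E[\eps\sgn\langle\eps,z\rangle]\in\R^k$, so that $\kappa(z)=\langle g,z\rangle$. By \eqref{eq:core}, $\langle\eps,z\rangle$ has the sign of $S$ whenever $S\ne0$. Hence
\[g=p\one+\xi,\qquad\xi:=\E[\,\eps\sgn\langle\eps,z\rangle;S=0\,].\]
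Clearly $\sum_j\xi_j=0$ and $|\xi_j|\le p$. Given $S=0$, distinct signs have covariance $-1/q$. Thus
\[\|\xi\|^2\le\E[\,|\langle\eps,\xi\rangle|;S=0\,]\le p\sqrt{k/q}\,\|\xi\|,\]
which means that $\|\xi\|\le\|\xi^*\|$.

Let $t_1:=p$ and $t_2:=-p/q$. Let $P$ be the quadratic polynomial that agrees with $1/(N-t)$ at $t_1$, and to first order at $t_2$. Its leading coefficient is positive, and
\[P(t)-\frac1{N-t}=\frac{(t-t_2)^2(t_1-t)}{(N-t_2)^2(N-t_1)(N-t)}.\]
By \eqref{eq:secular}, $\sum_jP(\xi_j)\le\sum_jP(\xi_j^*)=1$. Put $w_j:=1/(N-\xi_j)$. As $0\le t_1-\xi_j\le2k^{-1/2}$, we find
\[1-\sum_jw_j\ge ck^{-7/2}\sum_j(\xi_j-t_1)^2(\xi_j-t_2)^2.\]
The vector $\hat x:=L_*w$ satisfies $|\hat x_j-a|\le C|\xi_j-t_1|/k$ and $|\hat x_j-b|\le C|\xi_j-t_2|/k$. With $\hat H:=\sum_j(\hat x_j-a)^2(\hat x_j-b)^2$, this gives $1-\sum_jw_j\ge ck^{1/2}\hat H$.

Consider the matrix $W:=\one\one^t-\mathrm{Id}+\diag(g)$, and abbreviate $L=L(x)$, $J=J(x)$ and $H=H(x)$. Completing squares, we get
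\begin{align*}
\Gamma(x):=M\|\bar x\|^2-\bar x^tW\bar x&=\sum_j\frac{(x_j-Lw_j)^2}{w_j}+L^2\Big(1-\sum_jw_j\Big)\\
&\ge\frac k2\|\bar x-Lw\|^2+ck^{5/2}\hat H.
\end{align*}
By \eqref{eq:L} and $\|w\|^2\le2/k$,
\[\|\bar x-\hat x\|^2\le2\|\bar x-Lw\|^2+C(H+J^2/k).\]
Both $x_j$ and $\hat x_j$ are $1+O(k^{-3/4})$, so we also have
\[H\le2\hat H+Ck^{-3/2}\|\bar x-\hat x\|^2.\]
The last three displays imply
\begin{equation}\label{eq:gamma}
k^{5/2}H+k\|\bar x-\hat x\|^2\le C\big(\Gamma(x)+J^2\big).
\end{equation}
The same holds for $y$, with the same $\hat x$ and $W$. Since $W+\mathrm{Id}$ is positive semidefinite,
\[\bar x^tW\bar y\le\tfrac12\big(\bar x^tW\bar x+\bar y^tW\bar y\big)+\|\bar x-\hat x\|^2+\|\bar y-\hat x\|^2.\]
Using \eqref{eq:gamma} and $\|\bar x\|^2=k-J(x)$, we conclude that
\begin{equation}\label{eq:bil}
\bar x^tW\bar y\le kM-\sum_{v=x,y}\Big(ck^{5/2}H(v)+\frac{M-1}2J(v)\Big).
\end{equation}

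It remains to translate this back. We have $\bar x^tW\bar y=L(x)L(y)-\langle\bar x,\bar y\rangle+\kappa(z)$ and $\kappa(xy)\le\kappa(z)+\frac12(J(x)+J(y))$. By \eqref{eq:core},
\[\sigma-\frac\psi2=\frac{1-k}2+\langle\bar x,\bar y\rangle-\kappa(xy)\ge\frac{1-k}2+L(x)L(y)-\bar x^tW\bar y-\frac{J(x)+J(y)}2.\]
Now $\frac{1-k}2-kM=s-k^2$ and
\[L(x)L(y)\ge\sum_{v=x,y}\Big(\tfrac12L(v)^2-(L(v)-L_*)^2\Big).\]
Thus \eqref{eq:bil} and \eqref{eq:L} give $\sigma-\psi/2\ge\frac12(\Theta(x)^2+\Theta(y)^2)$, which implies the lemma.
\end{proof}

\paragraph{Completion of the proof}
\begin{proof}[Proof of Theorem \ref{thm:main} in the remaining case]
Let $\nu$ satisfy $\cE(\nu)\le s/n$. We show that $\cE(\nu)=s/n$ and that a plane of order $q$ exists. In view of \eqref{eq:energy} and Propositions \ref{prop:ratio} and \ref{prop:lower}, this proves the theorem.

By Proposition \ref{prop:robust},
\begin{equation}\label{eq:apriori}
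\int D\,d\nu\le Ck^{-3},\qquad V\le Ck^{-4},\qquad\text{and so}\qquad\frac1{2k}\le A_j\le\frac2k\quad\text{for all }j.
\end{equation}
Let $\cC':=\Sigma\setminus\cC$ and $\cD:=\frac1k\int_{\cC'}D\,d\nu$. Then $\nu(\cC')\le k^{5/2}\cD$. Since $x_j^2\le2+2D(x)$, we have
\begin{equation}\label{eq:cross}
\sum_jx_j^2\Phi_j\le Ck^{-3}(1+D(x))\le Ck^{-3/2}D(x)\qquad\text{for }x\in\cC'.
\end{equation}
Lemmas \ref{lem:cert} and \ref{lem:line} and \eqref{eq:fisher} yield $\cE(\nu)\ge\cE_1+\cE_2+\cE_3$, where
\[\cE_1:=\frac1n\Big(\int\Theta\Big)^2,\qquad\cE_2:=\frac12\iint_{\cC^2}\psi+\frac V4,\qquad\cE_3:=\iint_{\Sigma^2\setminus\cC^2}\Big(c_0\psi-\frac{8\chi}k\Big).\]
We estimate the three terms in turn.

\emph{The first term.} We have $(\int\Theta)^2\ge\int(2\Theta_*\Theta-\Theta_*^2)$. On $\cC'$ the integrand is at least $s-Ck^{-2}-\eta kD$. On $\cC$ it equals $\Theta^2-(\Theta-\Theta_*)^2$, and by \eqref{eq:L},
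\[(\Theta-\Theta_*)^2\le\frac Ck\big(L^2-L_*^2+h\big)^2\le C\Big(k^2H+kJ^2+\frac{h^2}k\Big)\le\frac h2.\]
Hence
\begin{equation}\label{eq:E1}
\cE_1\ge\frac sn+\frac1n\int_\cC\Big(L^2-k^2+\frac h2\Big)-(2\eta+o(1))\cD.
\end{equation}

\emph{The second term.} Define vectors $X,G,F,B,A'\in\R^n$ by
\begin{gather*}
X_j:=\int_\cC\one_{T_x}(j),\qquad G_j:=\int_\cC(x_j-1)\one_{T_x}(j),\qquad F_j:=\int_\cC\varphi(x_j),\\
B_j:=\int_\cC\rho_j,\qquad A_j':=\int_{\cC'}x_j^2.
\end{gather*}
Then $A-A'=X+2G+F$. By \eqref{eq:core},
\[\frac12\iint_{\cC^2}\psi=\frac12\big(\|A-A'\|^2-2\|X+G\|^2+\|X\|^2\big)=\langle A-A',F\rangle+\|G\|^2-\frac12\|F\|^2.\]
By \eqref{eq:cross}, $\langle A',F\rangle=o(1)\cD$. The coordinates of $A$, $F$ and $G$ sum to $k$, $\int_\cC D$ and $-\frac12\int_\cC D$, respectively. Let a tilde denote the orthogonal projection onto $\one^\perp$, so that $\|\tilde A\|^2=V$. The components along $\one$ contribute
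\[\frac1n\Big(k\int_\cC D-\frac14\Big(\int_\cC D\Big)^2\Big)\ge\frac1n\int_\cC(k^2-L^2).\]
As $\langle\tilde A,\tilde F\rangle\ge-V/8-2\|\tilde F\|^2$, we obtain
\[\cE_2\ge\frac1n\int_\cC(k^2-L^2)+\frac V8+\|\tilde G\|^2-\frac52\|\tilde F\|^2-o(1)\cD.\]
By \eqref{eq:rho}, $F=\alpha G+\beta(A-A')+B$. Since $\|A'\|\le k\,\nu(\cC')$, it follows that
\[\|\tilde F\|^2\le o(1)\big(\|\tilde G\|^2+V+\cD\big)+4\|B\|^2.\]
Split the integral defining $B_j$ according to whether $j\in T_x$. The Cauchy--Schwarz inequality, $X_j\le4A_j$ and \eqref{eq:apriori} give
\[\|B\|^2\le\frac Ck\int_\cC H+C\Big(\int_\cC J\Big)^2\le\frac Ck\int_\cC H+\frac C{k^3}\int_\cC J\le\frac{o(1)}n\int_\cC h.\]
Altogether,
\begin{equation}\label{eq:E2}
\cE_2\ge\frac1n\int_\cC\Big(k^2-L^2-\frac h4\Big)-o(1)\cD.
\end{equation}

\emph{The third term.} Let $x\in\cC'$. The first inequality of Lemma \ref{lem:flat}, \eqref{eq:apriori} and \eqref{eq:cross} show that
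\[\int\psi\,d\nu(y)\ge\Big(\frac{c_1}2-o(1)\Big)\frac{D(x)}k,\qquad\int\chi\,d\nu(y)\le\frac{3D(x)}k.\]
Therefore $\cE_3\ge(c_2/2-o(1))\cD$.

Adding this to \eqref{eq:E1} and \eqref{eq:E2}, we arrive at
\[\cE(\nu)\ge\frac sn+\frac{c_2}4\cD.\]
So $\cE(\nu)=s/n$, the measure $\nu$ is concentrated on $\cC$, and $\cE(\nu)=\cE_1+\cE_2+\cE_3$. The last equality forces equality in \eqref{eq:fisher}. By the strict inequality in Lemma \ref{lem:cert}, it also forces $i\in\{1,k\}$ almost everywhere. As in the flat case, the sets $T$ with $\nu\{x:T_x=T\}>0$ are the lines of a projective plane of order $q$.
\end{proof}

\begin{remark}
All constants above are effective, but we have not computed $q_0$. Over the reals, the conclusion of Theorem \ref{thm:main} also holds for $q=1$ and $q=2$. Does it hold for every $q$? The first open instance is whether
\[U_{13}=M_3=\frac{6+\sqrt{57}}4.\]
\end{remark}

\end{document}
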